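# Optimal Error Bounds for the Fifth RIT Catalog: Multiple-Resolution Studies without Parallel Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimates of the mismatch between a numerical relativity waveform and its infinite-resolution limit usually assume that the errors at all resolutions are parallel. We show that the six-resolution data published with the fifth RIT catalog contradict this assumption, and we remove it. Assuming only that the finest run improves on the coarser ones by stated factors, we bound the continuum mismatch of every run in terms of the pairwise mismatches. The bounds hold for any number of resolutions and any size of mismatch, and they treat the maximization over time and phase exactly. Under explicit conditions, met by any three sufficiently accurate runs, no smaller bounds are possible. We also derive the extrapolated waveform with the smallest worst-case error. At the convergence orders used in the catalog, our bounds for RIT:BBH:2010 are 1.8 to 6.4 times smaller than the published estimates. If its errors follow a power law of at least second order, the mismatch at the standard resolution lies between $5.5\times10^{-4}$ and $1.28\times10^{-3}$. The four published estimates span a factor of 28, and all lie outside this interval.

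## I. Introduction

Gravitational-wave observations of binary black holes are interpreted with numerical relativity waveforms, either directly or through models calibrated to them. The error of a simulation is commonly expressed as its mismatch with the continuum solution, which sets the signal-to-noise ratio (SNR) up to which it can be used [1]. That solution is unknown, so the error must be inferred from runs at finite resolution.

One approach is to quote the difference between the two finest runs [2,3]. Another is to model the truncation error as a fixed function multiplied by a power of the grid spacing. Ferguson *et al.* [4] and Jan *et al.* [5] used this model to derive resolution requirements for future detectors. Hamilton *et al.* [6] used it to obtain the scaling of the mismatch in a convergence series, and related estimates appear in Refs. [7,8].

More recently, Ficarra, Healy, and Lousto [9] applied the model to long eccentric evolutions in the fifth RIT catalog. For low, medium, and high resolutions, their corrected estimate is

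$$
\mathcal M(\Psi_\infty,\Psi_H)=\frac{\mathcal M_{MH}^2}{\left(\sqrt{\mathcal M_{LM}}-\sqrt{\mathcal M_{MH}}\right)^2},\tag{1}
$$

where $\mathcal M_{XY}=\mathcal M(\Psi_X,\Psi_Y)$. They point out that it requires parallel error vectors, and they leave the test of that requirement to later work.

A separate line of work bounds errors through distances alone. A prescribed error reduction under refinement is the saturation assumption of finite element analysis [10]. Alekseev and collaborators combined such assumptions with the triangle inequality and studied the angles between the errors of different schemes [11,12]. The use of $\sqrt{\mathcal M}$ as a distance, and of the triangle inequality between waveforms, is established [13,14].

In this paper, we present the optimal bounds that follow from a saturation assumption for the maximized mismatch, together with the optimal extrapolated waveform. We also carry out the test left open in Ref. [9] and revise the error estimates of its six-resolution study. No new simulations are reported. All numbers follow by arithmetic from the tables of Ref. [9].

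## II. Mismatch Methods

This section fixes the mismatch and the convergence assumption, and then derives the bounds. Their optimality is proved in Appendix A.

### A. Waveform comparison

We use the real, mode-summed inner product of Ref. [9], with any fixed noise spectrum, and normalize all waveforms to one. A time shift and rotation $g$ multiplies each Fourier mode by $e^{i(\omega\Delta t+m\Delta\phi)}$ and preserves the inner product. The mismatch is

$$
\mathcal M(\Psi,\Psi')=1-\max_g\langle\Psi|g\Psi'\rangle=\tfrac12\min_g\|\Psi-g\Psi'\|^2 .\tag{2}
$$

If a maximum is not attained, the arguments below apply along a maximizing sequence.

The transformations $g$ form a group of isometries. Hence both $d=\sqrt{\mathcal M}$ and the angle $\arccos(1-\mathcal M)$ obey the triangle inequality exactly.

We label the runs $1,\dots,N$, with grid spacings $h_1>\dots>h_N$. The data are the pairwise mismatches $\mathcal M_{kl}=d_{kl}^2$, or equivalently the matrix of matches $F_{kl}=1-\mathcal M_{kl}$. The unknowns are the continuum mismatches $\mathcal M_{\infty k}$. As in Ref. [9], we quote the faithfulness SNR $\rho=\sqrt{1.35/\mathcal M}$.

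### B. Convergence assumption

Our only assumption on the errors is

$$
\mathcal M_{\infty N}\le\lambda_k\,\mathcal M_{\infty k},\qquad 0<\lambda_k<1,\qquad k=1,\dots,N-1 .\tag{3}
$$

The natural choice is $\lambda_k=(h_N/h_k)^n$. Here $n$ is the order of the mismatch, which is twice the order of the waveform.

The relations of Ref. [9] imply Eq. (3) with equality. Equation (3) also allows several competing error terms, errors that change sign or shape with resolution, and convergence faster than order $n$. A run that is not trusted can be left out.

Some rate must be assumed. With $\lambda_k=1$, a limit orthogonal to all the shifted runs would satisfy Eq. (3) while having unit mismatch with each of them.

### C. Alignment

Each $\mathcal M_{kl}$ is computed with its own best alignment, and in general no single alignment is best for all pairs. Nevertheless, the resulting inequalities all point in the direction we need.

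Let $u_N=\Psi_N$. Let $u_k$ and $x$ be $\Psi_k$ and $\Psi_\infty$, each optimally aligned with $u_N$. Products with $u_N$ are then equal to the corresponding matches, and all other products are at most equal to them:

$$
\begin{aligned}
\langle u_k|u_N\rangle&=F_{kN}, &\qquad \langle u_k|u_l\rangle&\le F_{kl},\\
\langle x|u_N\rangle&=1-\mathcal M_{\infty N}, &\qquad \langle x|u_k\rangle&\le1-\mathcal M_{\infty k}.
\end{aligned}\tag{4}
$$

The second line turns Eq. (3) into linear constraints on the unknown limit,

$$
\langle x|u_N-\lambda_ku_k\rangle\ \ge\ 1-\mathcal M_{\infty N}-\lambda_k(1-\mathcal M_{\infty k})\ \ge\ 1-\lambda_k .\tag{5}
$$

For a real vector $v=(v_1,\dots,v_N)$, define

$$
\sigma(v)=\sum_kv_k,\qquad Q(v)=-\sum_{k<l}v_kv_l\,\mathcal M_{kl}.\tag{6}
$$

Suppose that $v_k\le0$ for all $k<N$. Then $v_kv_l\ge0$ for every pair in which Eq. (4) may be a strict inequality, so

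$$
\Big\|\sum_kv_ku_k\Big\|^2\le v^{T}Fv=\sigma^2+2Q .\tag{7}
$$

This one-sided comparison is of the same type as the Lang–Schroeder–Sturm inequality for spaces with a lower curvature bound [15,16].

### D. Bounds on the continuum mismatch

Let $e_k$ be the standard basis of $\mathbb R^N$. Choose a target run $j$ and any weights $w_1,\dots,w_{N-1}\ge0$, and set

$$
v=\sum_{k<N}w_k(e_N-\lambda_ke_k)-e_j .\tag{8}
$$

This vector has the signs required in Eq. (7). Using Eq. (4), and adding the constraints (5) with weights $w_k$, we find

$$
\begin{aligned}
\mathcal M_{\infty j}&\le1-\langle x|u_j\rangle+\sum_{k<N}w_k\big[\langle x|u_N-\lambda_ku_k\rangle-(1-\lambda_k)\big]\\
&=\Big\langle x\Big|\sum_kv_ku_k\Big\rangle-\sigma .
\end{aligned}\tag{9}
$$

The Cauchy–Schwarz inequality and Eq. (7) now give our main result,

$$
\boxed{\ \mathcal M_{\infty j}\le B_j\equiv\inf_{w\ge0}\left[\sqrt{\sigma^2+2Q}-\sigma\right].\ }\tag{10}
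$$

No expansion in the mismatch or in the grid spacing has been made. Every choice of weights gives a valid bound. For $\sigma>0$, concavity of the square root yields the simpler form

$$
\mathcal M_{\infty j}\le Q/\sigma .\tag{11}
$$

The bound (10) is the best possible whenever

$$
F\ \text{is positive semidefinite},\qquad\max\{\mathcal M_{1N},\dots,\mathcal M_{N-1,N},B_N\}\le1-\sqrt{\tfrac{N}{N+1}} .\tag{12}
$$

More precisely, for each $j$ there are then $N$ waveforms with the given pairwise mismatches, and a limit obeying Eq. (3), for which $\mathcal M_{\infty j}=B_j$.

For three runs the first condition is automatic, because the three angles $\arccos F_{kl}\le\pi/2$ are the sides of a possibly degenerate spherical triangle. The threshold in the second condition is then about $0.134$.

### E. Two and three resolutions

Keep a single weight $w_k$ and write $q=\sqrt{\lambda_k}$. In Eq. (11), take $w_k=1/(1-q)$ for $j=N$ and $w_k=1/[q(1-q)]$ for $j=k$. This recovers the known triangle-inequality bounds [11],

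$$
\mathcal M_{\infty N}\le\frac{q^2\,\mathcal M_{kN}}{(1-q)^2},\qquad\mathcal M_{\infty k}\le\frac{\mathcal M_{kN}}{(1-q)^2}.\tag{13}
$$

Now take three runs with a common refinement factor. Following Ref. [9], adopt the observed ratio $\lambda=\mathcal M_{MH}/\mathcal M_{LM}<1$, so that $\lambda_M=\lambda$ and $\lambda_L=\lambda^2$. Equation (13) for the pair $(L,H)$ gives

$$
\mathcal M_{\infty H}\le\frac{\mathcal M_{MH}^2\,\mathcal M_{LH}}{(\mathcal M_{LM}-\mathcal M_{MH})^2}
=\kappa^2\,\frac{\mathcal M_{MH}^2}{\left(\sqrt{\mathcal M_{LM}}-\sqrt{\mathcal M_{MH}}\right)^2},\tag{14}
$$

where

$$
\kappa=\frac{d_{LH}}{d_{LM}+d_{MH}}\le1 .\tag{15}
$$

Thus the same convergence rate, without parallel errors, makes Eq. (1) a rigorous upper bound and lowers it by $\kappa^2$. The only extra input is $\mathcal M_{LH}$.

To leading order in the mismatches, Eq. (14) is attained even by an exact power law. Place the runs at points $P_L,P_M,P_H$ of a plane with distances $d_{XY}$, and define $P_\infty$ by $P_H=(1-\lambda)P_\infty+\lambda P_L$. Then $d_{\infty H}=\lambda d_{\infty L}=\lambda d_{LH}/(1-\lambda)$, which is equality in Eq. (14). Stewart's identity reads

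$$
d_{MH}^2=(1-\lambda)d_{\infty M}^2+\lambda d_{LM}^2-\lambda(1-\lambda)d_{\infty L}^2 ,
$$

and since $d_{MH}^2=\lambda d_{LM}^2$, it gives $d_{\infty M}^2=\lambda d_{\infty L}^2$.

### F. Optimal extrapolation

The same constraints produce a waveform with a better guarantee than the finest run. For nonzero weights $w\ge0$, let

$$
\Psi_w=\frac{z}{\|z\|},\qquad z=\sum_{k<N}w_k(u_N-\lambda_ku_k).\tag{16}
$$

In this subsection $\sigma$ and $Q$ are evaluated on Eq. (8) without the term $-e_j$, so that $\sigma=\sum_kw_k(1-\lambda_k)>0$. Equation (5) gives $\langle x|z\rangle\ge\sigma$, and Eq. (7) gives $\|z\|^2\le\sigma^2+2Q$. Therefore

$$
\boxed{\ \mathcal M(\Psi_\infty,\Psi_w)\le1-\frac{\sigma}{\sqrt{\sigma^2+2Q}}\le\frac{Q}{\sigma^2}.\ }\tag{17}
$$

Under conditions (12), the minimum of the middle expression over $w$ is the smallest worst-case mismatch that any extrapolation, linear or not, can guarantee for the given $F$. The construction is the counterpart, for the maximized mismatch, of Beck's smallest ball enclosing an intersection of Euclidean balls [17].

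For two runs with spacing ratio $f$ and $\lambda=f^{-n}$, it becomes

$$
\Psi_w\propto u_H+\frac{u_H-u_M}{f^{n}-1},\qquad\mathcal M(\Psi_\infty,\Psi_w)\le\frac{f^n\,\mathcal M_{MH}}{(f^n-1)^2}.\tag{18}
$$

Richardson extrapolation would have $f^{n/2}-1$ in the first denominator. When the error directions are unknown, the optimal step instead uses twice the order of the waveform. The bound (18) is smaller than the bound (13) for the finer run by a factor $(1+f^{-n/2})^2$, which is $2.87$ for $f=1.2$ and $n=4$.

## III. New Studies of the Eccentric RIT Binaries

Our main application is RIT:BBH:2010, an 18-orbit eccentric binary evolved at six resolutions [9]. We number the runs n084, n100, n120, n144, n172, and n208 from 1 to 6, and take $h_k$ inversely proportional to the label. We assume that each run enters all the published mismatches as the same tapered waveform.

### A. Test of the single-term error model

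Table III of Ref. [9] lists only extrapolated mismatches. However, Eqs. (8)–(10) of that paper can be inverted exactly:

$$
d_{LM}=\sqrt{\mathcal M^{\rm tab}_{\infty L}}-\sqrt{\mathcal M^{\rm tab}_{\infty M}},\qquad
d_{MH}=\sqrt{\mathcal M^{\rm tab}_{\infty M}}-\sqrt{\mathcal M^{\rm tab}_{\infty H}} .\tag{19}
$$

Its six rows give the nine pairwise mismatches in Table I. Three distances are obtained twice, and the two determinations agree to within $3\times10^{-6}$. The value $\mathcal M_{56}=1.09\times10^{-4}$ also agrees with the one quoted in Fig. 2 of Ref. [9].

**TABLE I.** Pairwise mismatches of RIT:BBH:2010 recovered with Eq. (19).

| Adjacent pair | $d$ | $10^4\mathcal M$ | Alternate pair | $d$ | $10^4\mathcal M$ |
|---|---|---|---|---|---|
| 084–100 | 0.08470 | 71.74 | 084–120 | 0.09850 | 97.02 |
| 100–120 | 0.04760 | 22.66 | 100–144 | 0.03640 | 13.25 |
| 120–144 | 0.02613 | 6.830 | 120–172 | 0.01834 | 3.365 |
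| 144–172 | 0.02040 | 4.160 | 144–208 | 0.01967 | 3.869 |
| 172–208 | 0.01044 | 1.090 | | | |

The single-term relation $\mathcal M_{XY}\propto(h_X^{n/2}-h_Y^{n/2})^2$ requires $\kappa=1$ for every order and every choice of spacings. Table II shows that $\kappa$ lies between 0.39 and 0.75. The relation therefore fails in all four consecutive triples, including the finest.

Table II also gives the turning angle $\theta$ between successive differences, defined by

$$
\cos\theta=\frac{\mathcal M_{LH}-\mathcal M_{LM}-\mathcal M_{MH}}{2\,d_{LM}\,d_{MH}} .
$$

A common error shape with a coefficient that changes sign would give $0^\circ$ or $180^\circ$ to leading order. The measured angles are far from both values.

**TABLE II.** Test of parallel errors, and the continuum mismatch of the finest run of each triple at the observed order $n$ of Ref. [9]. That reference regards the third triple as not yet convergent.

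| Triple | $n$ | $\kappa$ | $\theta$ | Eq. (1) | Eq. (14) | $1/\kappa^2$ | $\rho_H$, Ref. [9] | $\rho_H$, here |
|---|---|---|---|---|---|---|---|---|
| 084-100-120 | 6.32 | 0.745 | 88° | $3.73\times10^{-3}$ | $2.1\times10^{-3}$ | 1.8 | 19.0 | $\ge25$ |
| 100-120-144 | 6.58 | 0.494 | 131° | $1.01\times10^{-3}$ | $2.5\times10^{-4}$ | 4.1 | 36.5 | $\ge73$ |
| 120-144-172 | 2.72 | 0.394 | 136° | $5.26\times10^{-3}$ | $8.2\times10^{-4}$ | 6.4 | 16.0 | $\ge40$ |
| 144-172-208 | 7.35 | 0.638 | 109° | $1.20\times10^{-4}$ | $4.9\times10^{-5}$ | 2.5 | 106.1 | $\ge166$ |

The bounds in Table II share with Ref. [9] the assumption that the observed order applies to the true errors. Once the errors are not parallel, this assumption is unsafe. In Appendix B we construct six waveforms that reproduce all nine entries of Table I while converging exactly with $n=4$.

On that sequence, the method of Ref. [9] returns its published orders, which range from 2.72 to 9.21. It overestimates the mismatch of n120 by up to a factor of 12 and underestimates that of n172 by up to a factor of 16. The scatter in the observed order can thus be caused entirely by the changing direction of the error.

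### B. Waveform error estimates

We therefore fix $n=4$. This corresponds to second-order prolongation, the lowest formal order in the code [9]. Table III lists the resulting bounds, with the quantities needed to check them against Table I.

**TABLE III.** Bounds from Eqs. (11) and (17), assuming Eq. (3) with $n=4$ within each triple. The last column is the single-term estimate at the same order, from Eqs. (13) and (14) of Ref. [9] applied to the best adjacent pair containing the target.

| Triple | Target | $(w_L,w_M)$ | $\sigma$ | $10^4Q$ | Bound | $\rho\ge$ | Single term |
|---|---|---|---|---|---|---|---|
| 100-120-144 | n120 | (2.84, 0) | 1.1795 | 29.28 | $2.49\times10^{-3}$ | 23 | $7.32\times10^{-3}$ |
| | n144 | (1.55, 0.43) | 0.4122 | 4.375 | $1.07\times10^{-3}$ | 35 | $3.53\times10^{-3}$ |
| | $\Psi_w$ | (1.24, 0.10) | 1.0034 | 5.246 | $5.22\times10^{-4}$ | 50 | |
| 120-144-172 | n120 | (4, 0) | 2.0523 | 26.22 | $1.28\times10^{-3}$ | 32 | $7.32\times10^{-3}$ |
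| | n172 | (1.95, 0) | 0.4880 | 1.477 | $3.03\times10^{-4}$ | 66 | $2.28\times10^{-3}$ |
| 144-172-208 | n208 | (1.37, 0.76) | 0.4599 | 1.348 | $2.94\times10^{-4}$ | 67 | $5.10\times10^{-4}$ |
| | $\Psi_w$ | (0.85, 0.65) | 1.0008 | 1.383 | $1.39\times10^{-4}$ | 98 | |

The standard triple alone bounds the mismatch of n120 by $2.49\times10^{-3}$. This is below the published $3.36\times10^{-3}$, although that value assumes both parallel errors and $n=6.58$. The triple 120-144-172, which Ref. [9] discards, lowers the bound to $1.28\times10^{-3}$.

In both cases shown, $\Psi_w$ halves the bound for the finest run. This is about the factor $1.2^4\simeq2.07$ gained by one more refinement, and it needs no further simulation. For the standard triple,

$$
\Psi_w\propto1.34\,u_{\rm n144}-0.048\,u_{\rm n120}-0.288\,u_{\rm n100}.
$$

A lower bound follows if the sizes of the errors obey a power law $\mathcal M_{\infty k}\propto h_k^n$, with arbitrary directions and unknown $n$. For $n\le6.5$, the triangle inequality gives

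$$
d_{13}\le\left[1+(120/84)^{3.25}\right]d_{\infty3}\le4.188\,d_{\infty3}.
$$

For $n\ge6.5$, it gives

$$
d_{45}\le\left[(120/144)^{3.25}+(120/172)^{3.25}\right]d_{\infty3}\le0.864\,d_{\infty3}.
$$

In either case $d_{\infty3}\ge0.0235$. Combining this with Table III, every power law with $n\ge4$ satisfies

$$
5.5\times10^{-4}\le\mathcal M(\Psi_\infty,\Psi_{\rm n120})\le1.28\times10^{-3},\qquad32\le\rho\le50 .\tag{20}
$$

The four estimates of this quantity in Ref. [9] are $5.08\times10^{-4}$, $3.36\times10^{-3}$, $3.73\times10^{-3}$, and $1.42\times10^{-2}$. None lies in the interval (20). The example of Appendix B has the value $1.20\times10^{-3}$, so the nine mismatches do not allow the upper limit to be lowered by more than 7%.

The six runs also allow Eq. (3) to be weakened. Table I gives $d_{46}$ and $d_{56}$, and the triangle inequality gives

$$
d_{16}\le d_{13}+d_{35}+d_{56},\qquad d_{26}\le d_{24}+d_{46},\qquad d_{36}\le d_{35}+d_{56}.
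$$

With $n=4$, Eq. (13) then bounds $d_{\infty6}$ by 0.02481, 0.01686, 0.01437, 0.01811, and 0.02258 for $k=1,\dots,5$, respectively. If all five inequalities (3) hold, n208 has a mismatch below $2.1\times10^{-4}$. If even one of them holds, its mismatch is below $6.2\times10^{-4}$. The latter bound can fail only if the coefficient $\mathcal M_{\infty k}/h_k^4$ is larger for n208 than for all five other runs.

For the ten three-resolution configurations of Ref. [9], $\mathcal M_{LH}$ was not published, but we can still use $d_{LH}\le d_{LM}+d_{MH}$. For RIT:BBH:2104 and RIT:BBH:2153, Eq. (19) gives $d_{LM}+d_{MH}=0.0600$ and $0.0962$. If Eq. (3) holds with $n=4$, Eq. (13) bounds the mismatches of their n144 runs by $3.2\times10^{-3}$ and $8.1\times10^{-3}$. The single-term method gave no meaningful estimate for either case.

## IV. Conclusions and Discussion

The errors in the six-resolution study of the fifth RIT catalog are not parallel, and useful error bounds do not require them to be. Equation (10) bounds the continuum mismatch of every run from the pairwise mismatches, and Eq. (16) gives an extrapolated waveform with a guaranteed error. Both are optimal under conditions (12). For RIT:BBH:2010, a power law of at least second order fixes the mismatch at the standard resolution to within a factor of about 2.3.

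These results are conditional on Eq. (3). Pairwise mismatches cannot establish it, and the formal order of a code does not guarantee it at finite resolution. The bounds concern truncation error only, so they exclude errors from extraction and initial data that survive refinement. The quoted SNRs refer to the white-noise $\psi_4$ mismatch of Ref. [9].

The derivation applies to any code and any noise spectrum. A catalog needs only to report the mismatches between all pairs of resolutions, including the nonadjacent ones, for these bounds to be evaluated.

## Appendix A: Optimality of the bounds

### 1. Waveforms with prescribed mismatches

Consider a set of unit vectors in $\mathbb R^D$ whose scalar products with one of them, $y_0$, are all at least $\sqrt{1-1/D}$. We show that they can be mapped to unit waveforms whose *maximized* matches equal their scalar products.

Choose an orthonormal basis in which $y_0=(1,\dots,1)/\sqrt D$. Any vector of the set can be written as $y=y_0\cos\alpha+t\sin\alpha$, where $t$ is a unit vector orthogonal to $y_0$ and $0\le\sin\alpha\le1/\sqrt D$. Each component of $t$ has modulus at most $\sqrt{1-1/D}$. Each component of $y$ is therefore at least

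$$
\frac{\cos\alpha}{\sqrt D}-\sqrt{1-1/D}\,\sin\alpha\ge0 .
$$

Take any unit waveform $U$, and divide the frequency axis into $D$ intervals that each carry a fraction $1/D$ of its squared norm. Let $\varphi_a$ be $\sqrt D$ times the restriction of $U$ to the $a$th interval, and map $y$ to $\Psi[y]=\sum_ay^a\varphi_a$.

The $\varphi_a$ are orthonormal, and every $g$ preserves the intervals. Since all components are nonnegative,

$$
\langle\Psi[y]|g\Psi[y']\rangle=\sum_ay^ay'^a\langle\varphi_a|g\varphi_a\rangle\le y\cdot y' ,
$$

with equality when $g$ is the identity. Hence

$$
\mathcal M(\Psi[y],\Psi[y'])=1-y\cdot y' .\tag{A1}
$$

Note that $\Psi[y_0]=U$ can be the actual finest run.

### 2. Attainment of the error bound

Assume conditions (12). Since $F$ is positive semidefinite, there are unit vectors $y_1,\dots,y_N\in\mathbb R^N$ with $y_k\cdot y_l=F_{kl}$. Put $a_k=y_N-\lambda_ky_k$ and

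$$
K=\{\,y\in\mathbb R^N:\ |y|\le1,\quad y\cdot a_k\ge1-\lambda_k\ \text{for all }k<N\,\}.
$$

This compact set contains $y_N$. Consider

$$
\mathcal L(y,w)=1-y\cdot y_j+\sum_{k<N}w_k\left[y\cdot a_k-(1-\lambda_k)\right].
$$

This function is continuous and affine in each argument, the unit ball is compact and convex, and the set $w\ge0$ is convex. The minimax theorem [18] therefore lets us exchange the two optimizations:

$$
\max_{y\in K}(1-y\cdot y_j)=\max_{|y|\le1}\inf_{w\ge0}\mathcal L=\inf_{w\ge0}\max_{|y|\le1}\mathcal L=B_j .\tag{A2}
$$

In particular, $1-y\cdot y_N\le B_N$ throughout $K$.

Extend a maximizer $y$ to the unit vector $(y,\sqrt{1-|y|^2})\in\mathbb R^{N+1}$, and extend each $y_k$ by a zero. By conditions (12), Appendix A 1 applies with $D=N+1$ and $y_0=y_N$. It gives $N$ runs with match matrix $F$, and a limit with $\mathcal M_{\infty k}=1-y\cdot y_k$.

The inequalities $y\cdot a_k\ge1-\lambda_k$ are then exactly Eq. (3). By Eq. (A2), $\mathcal M_{\infty j}=B_j$.

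### 3. Optimality of the extrapolation

Let $y_*$ be the point of smallest norm in the polyhedron defined by $y\cdot a_k\ge1-\lambda_k$ for all $k<N$, and let $r=|y_*|$. The polyhedron contains $y_N$ but not the origin. Thus $0<r\le1$ and $y_*\in K$.

The Lagrange conditions for linear constraints give $y_*=\sum_kw_ka_k$, with $w_k\ge0$ and with $w_k=0$ unless the $k$th constraint is an equality. Taking the scalar product with $y_*$ gives $r^2=\sigma$. Expanding the norm gives $r^2=\sigma^2+2Q$. For these weights, the middle expression in Eq. (17) therefore equals $1-r$.

Conversely, map the $y_k$ and the two unit vectors

$$
y_\pm=\left(y_*,\pm\sqrt{1-r^2}\right)
$$

to waveforms as above. Both $\Psi[y_+]$ and $\Psi[y_-]$ satisfy Eq. (3) for the same $N$ runs. By Eq. (A1), the angle between them is $\arccos(2r^2-1)=2\arccos r$.

By the triangle inequality for angles, any proposed waveform is at an angle of at least $\arccos r$ from one of these two limits. Its mismatch with that limit is at least $1-r$. No method can therefore guarantee a smaller mismatch than $\Psi_w$ does, even if it uses the full waveforms of these runs.

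## Appendix B: A six-resolution case study

We construct waveforms that reproduce Table I and have continuum mismatches

$$
m_k=1.2\times10^{-3}\,(h_k/h_3)^4 .
$$

In units of $10^{-4}$, these are 49.98, 24.88, 12.00, 5.787, 2.843, and 1.329.

Let $y_0\in\mathbb R^4$ be a unit vector representing the limit, and set

$$
y_k=(1-m_k)\,y_0+\sqrt{m_k(2-m_k)}\;t_k ,
$$

where the $t_k$ are unit vectors orthogonal to $y_0$. The condition $y_k\cdot y_l=1-\mathcal M_{kl}$ fixes the angle $\gamma_{kl}$ between $t_k$ and $t_l$:

$$
\cos\gamma_{kl}=\frac{m_k+m_l-m_km_l-\mathcal M_{kl}}{\sqrt{m_k(2-m_k)\,m_l(2-m_l)}} .\tag{B1}
$$

The nine angles are listed in Table IV.

**TABLE IV.** Angles between the error directions, from Eq. (B1).

| Triple | $\gamma_{LM}$ | $\gamma_{MH}$ | $\gamma_{LH}$ |
|---|---|---|---|
| 084-100-120 | 87.6° | 65.7° | 135.9° |
| 100-120-144 | 65.7° | 48.9° | 43.5° |
| 120-144-172 | 48.9° | 56.6° | 10.7° |
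| 144-172-208 | 56.6° | 37.6° | 54.2° |

In every row the angles sum to less than $360^\circ$ and satisfy the triangle inequalities with a margin of more than $2^\circ$, well above the rounding error. Each row therefore gives the sides of a spherical triangle.

We can thus choose $t_1$ and $t_2$ at the angle $\gamma_{12}$ on the two-sphere orthogonal to $y_0$. Each later $t_k$ is then placed at the required angles from its two predecessors.

Since $y_k\cdot y_0>0.99>\sqrt{3/4}$, Appendix A 1 applies with $D=4$. It turns these vectors into six waveforms and a limit, with the nine maximized mismatches of Table I and with $\mathcal M_{\infty k}=m_k$.

The construction shows that the published mismatches are compatible with exact second-order convergence of the waveform. It does not identify the actual errors of the simulations.
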